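\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark_no_number}{Remark}
\newtheorem*{remarks_no_number}{Remarks}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
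\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title[On the dimension-free Jackson problem]{On the dimension-free Jackson problem for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	The dimension-free Jackson problem asks how well a Lipschitz function on $\bbR^n$ can be approximated in $L^2(\mu)$ by polynomials of degree $m$, for log-concave $\mu$ and with constants that do not depend on $n$. The known estimates of this kind rest on explicit orthogonal polynomials or on a product structure.

	We determine the optimal rate without any such structure. For uniformly log-concave measures it is $m^{-1/2}$, with exactly the Gaussian constant. For convex bodies of diameter $1$ it is $1/m$, and for arbitrary isotropic log-concave measures it is $1/\log m$ once $m \ge n^2$ is large. The first two results also hold in $L^1$, where they remove the logarithmic loss from the best known bound even for the Gaussian measure.

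	The proofs combine a rescaling of time, the Gaussian convolution flow of Klartag and Putterman, and the Phragm\'en--Lindel\"of principle.
\end{abstract}

\maketitle

\section{Introduction} \label{section:introduction}

\subsection*{The Jackson problem in high dimensions}

Let $\mu = e^{-V} dx$ be a probability measure on $\bbR^n$, where $V$ may take the value $+\infty$, and let $\kappa \ge 0$. We call $\mu$ \emph{$\kappa$-log-concave} if $V(x) - \kappa\modulus{x}^2/2$ is convex, and \emph{log-concave} if this holds for $\kappa = 0$. The space of polynomials of total degree at most $m$ is denoted by $\calP_m$, and $\norm{\,\cdot\,}_p$ and $\dist_p$ denote the norm and the distance in $L^p(\mu)$.

If $\mu$ is the standard Gaussian measure, then the Hermite expansion gives
\begin{align}
	\label{eq:gauss}
	\dist_2(f,\calP_m) \le \frac{\norm{\nabla f}_2}{\sqrt{m+1}}
\end{align}
in every dimension. Estimates of this type are called \emph{Jackson inequalities}.

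\begin{problem}[Dimension-free Jackson problem] \label{prob:jackson}
	Does~\eqref{eq:gauss} hold for every $1$-log-concave measure? Which rates hold, with constants independent of the dimension, for convex bodies and for general log-concave measures?
\end{problem}

The wording is ours, but the question comes from the work of Bizeul and Klartag \cite{BizeulKlartagA, BizeulKlartagB}. They showed that the rate at which Lipschitz functions can be approximated by polynomials governs regression under a log-concave distribution in high dimensions, and they obtained minimax estimators under the hypothesis that this rate is the Gaussian one \cite{BizeulKlartagB}.

On the real line there is a detailed theory, which goes back to Freud; see the survey \cite{Lubinsky2007}. Some of it carries over to product measures by tensorization. For the two-sided exponential distribution, where the rate is only logarithmic, this is done in \cite{BizeulKlartagA}. Beyond products and measures with explicit orthogonal polynomials, we know of no earlier dimension-free estimate that tends to $0$ as $m \to \infty$.

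\begin{remarks_no_number}
	\begin{enumerate}[(a)]
		\item For $m = 0$, a Jackson inequality is a Poincar\'e inequality. In this case~\eqref{eq:gauss} holds for all $1$-log-concave measures by the theorem of Brascamp and Lieb \cite{BrascampLieb1976}, and the bound for convex bodies in terms of the diameter is due to Payne and Weinberger \cite{PayneWeinberger1960}.

		\item The usual way to pass from the Gaussian measure to a $1$-log-concave one is to use a contractive transport map. This does not help here, since such a map does not preserve polynomials.
	\end{enumerate}
\end{remarks_no_number}

\subsection*{Main result}

Let $\Pi_j$ be the orthogonal projection of $L^2(\mu)$ onto $\calP_j \ominus \calP_{j-1}$, where $\calP_{-1} = \{0\}$. We call $f$ \emph{admissible} if it is locally Lipschitz and $f, \modulus{\nabla f} \in L^2(\mu)$.

\begin{theorem} \label{thm:main-result}
	Let $\mu$ be a log-concave probability measure on $\bbR^n$, let $f$ be admissible and let $m \ge 0$ be an integer.
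	\begin{enumerate}[\upshape (a)]
		\item If $\mu$ is $\kappa$-log-concave with $\kappa > 0$, then
		\begin{align*}
			\kappa \sum_{j=1}^\infty j \norm{\Pi_j f}_2^2 \le \norm{\nabla f}_2^2, \qquad \text{and hence} \qquad \dist_2(f,\calP_m) \le \frac{\norm{\nabla f}_2}{\sqrt{\kappa(m+1)}}.
		\end{align*}

		\item If the support of $\mu$ has diameter at most $D$, then
		\begin{align*}
			\dist_2(f,\calP_m) \le \frac{6D}{m+1} \norm{\nabla f}_2.
		\end{align*}

		\item There is a universal constant $C > 1$ such that, if the covariance matrix of $\mu$ is at most the identity, $f$ is $1$-Lipschitz and $m \ge Cn$, then
		\begin{align*}
			\dist_2(f,\calP_m) \le \frac{C}{\log(m/n)}.
		\end{align*}
	\end{enumerate}
\end{theorem}

The first inequality in~(a) is an identity for Gaussian measures. The order $D/m$ in~(b) is attained by intervals, and thus by long thin boxes in any dimension. For $m \ge n^2$ the bound in~(c) is at most $2C/\log m$, and this order is attained on the real line as well (Example~\ref{ex:exponential}).

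So Problem~\ref{prob:jackson} is solved for uniformly log-concave measures and for convex bodies. For general log-concave measures some lower bound on $m$ in terms of $n$ is unavoidable, again by Example~\ref{ex:exponential}. We do not determine the smallest such bound: part~(c) says nothing about $m < Cn$.

\subsection*{Relation to the decoupled Markov group conjecture}

Our strategy resembles Gl\"uck's solution of the decoupled Markov group conjecture \cite{Glueck2021}. He estimates the generator of a positive semigroup, independently of the dimension, by a bound for the semigroup on a time interval. After the generator has been normalized, this interval becomes arbitrarily long. A rigidity theorem that comes from positivity then makes the size of the bound irrelevant.

Our argument is Tauberian, too. The counterpart of the semigroup is Gaussian smoothing, whose generator at time $0$ is the Dirichlet form $\norm{\nabla f}_2^2$. At large times it is easy to estimate the smoothing of functions orthogonal to $\calP_m$, though with poor constants. Rescaling time makes these constants harmless. The rigidity now comes from the positivity of $\nabla^2 V$. It holds already on finite time intervals, so we have an explicit estimate where \cite{Glueck2021} uses a filter product.

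The derivative formulas on which this rigidity rests are due to Klartag and Putterman \cite{KlartagPutterman2023}. Further credits are given at the end of Section~\ref{section:proof-of-main-result}.

\subsection*{Organization of the paper}

Section~\ref{section:proof-of-main-result} contains the Tauberian theorem and the proof of Theorem~\ref{thm:main-result}. In Section~\ref{section:l1} we prove $L^1$-versions of parts~(a) and~(b) and give examples. The appendix collects the facts about log-concave measures that we use.

\subsection*{Prerequisites}

Apart from the appendix, we need only the maximum principle for bounded subharmonic functions on a strip, the Schwarz lemma and the operator monotonicity of the logarithm. Functions may be complex-valued, inner products are linear in the first argument, and $\modulus{\nabla^2 f}$ is the Hilbert--Schmidt norm of the Hessian. The letter $C$ denotes universal constants.

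\section{Proof of the main result} \label{section:proof-of-main-result}

Let $\mu$ be $\kappa$-log-concave, where $\kappa \ge 0$. Let $X$ have law $\mu$, and let $G$ be an independent standard Gaussian vector. For $s > 0$, let $\gamma_s$ be the density of $\sqrt{s}\,G$, and let $\rho_s = \mu * \gamma_s = e^{-V_s}$ be the density of $Y_s := X + \sqrt{s}\,G$. The conditional law of $X$ given $Y_s = y$ is
\begin{align*}
	\mu_{s,y}(dx) := \frac{\gamma_s(y-x)}{\rho_s(y)} \, \mu(dx),
\end{align*}
and it is $(\kappa + 1/s)$-log-concave. We write $\Var_y$ and $\Cov_y$ for the variance and covariance under $\mu_{s,y}$. For $g \in L^2(\mu)$ we set
\begin{align*}
	Q_s g(y) := \int g \, d\mu_{s,y} = \frac{(g\mu) * \gamma_s(y)}{\rho_s(y)}, \qquad B_s(g) := \int \modulus{Q_s g}^2 \rho_s \, dy.
\end{align*}
Then $B_s$ is a quadratic form, and $0 < B_s(g) \le \norm{g}_2^2$ for $g \ne 0$. The Poincar\'e inequality~\eqref{eq:poincare} for $\mu_{s,y}$ shows that
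\begin{align}
	\label{eq:small-times}
	\norm{f}_2^2 - B_s(f) = \int \Var_y(f) \, \rho_s \, dy \le s \norm{\nabla f}_2^2
\end{align}
for admissible $f$. By density, $B_s(g) \to \norm{g}_2^2$ as $s \downarrow 0$ for all $g \in L^2(\mu)$. Differentiating in $y$, and applying~\eqref{eq:poincare} to linear functions, we also obtain
\begin{align}
	\label{eq:hessian}
	\nabla Q_s g = \frac{\Cov_y(x,g)}{s}, \qquad \nabla^2 V_s = \frac{\id}{s} - \frac{\Cov_y(x,x)}{s^2} \ge \frac{\kappa}{1+\kappa s} \id.
\end{align}
The appropriate time scale is
\begin{align*}
	\theta(s) := \int_0^s \frac{dr}{1+\kappa r}.
\end{align*}

Here is the Tauberian theorem. It bounds the Dirichlet form from below by means of $B_S$ at a single time $S$.

\begin{theorem} \label{thm:tauberian}
	Let $H$ be a finite dimensional subspace of $L^2(\mu)$, and let $K_s$ be the positive definite operator on $H$ with $\ip{K_s g}{g} = B_s(g)$. Let $S > 0$. Then
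	\begin{align}
		\label{eq:interpolation}
		K_s \le K_S^{\,\theta(s)/\theta(S)} \qquad \text{for } 0 < s \le S,
	\end{align}
	and the rescaled generator $R_S := -\theta(S)^{-1} \log K_S$ satisfies
	\begin{align}
		\label{eq:generator}
		\ip{R_S f}{f} \le \norm{\nabla f}_2^2 \qquad \text{for all admissible } f \in H.
	\end{align}
\end{theorem}

\begin{proof}
	In the first two steps we assume that $\mu$ has compact support.

	\emph{Step 1: convexity.} Let $g \in H$ and $q := Q_s g$. The functions $q$, $V_s$, $\rho_s/\gamma_s$ and all their derivatives in $(s,y)$ grow at most exponentially in $\modulus{y}$, locally uniformly in $s > 0$. This justifies the differentiations and integrations by parts below. Set
	\begin{align*}
		L := -\Delta + \nabla V_s \cdot \nabla, \qquad \Box := \partial_s - \tfrac12 \Delta + \nabla V_s \cdot \nabla.
	\end{align*}
	Both $\rho_s$ and $q\rho_s$ solve the heat equation $\partial_s = \Delta/2$. Hence $\Box q = 0$, and differentiation gives $\Box \nabla q = -\nabla^2 V_s \nabla q$. Consequently,
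	\begin{align*}
		\Box \modulus{q}^2 = -\modulus{\nabla q}^2, \qquad \Box \modulus{\nabla q}^2 = -\modulus{\nabla^2 q}^2 - 2\ip{\nabla^2 V_s \nabla q}{\nabla q}.
	\end{align*}
	Since $\int (L\varphi) \rho_s = 0$, we have $\frac{d}{ds} \int \varphi \rho_s = \int (\Box\varphi) \rho_s$ for $\varphi = \modulus{q}^2$ and for $\varphi = \modulus{\nabla q}^2$. Together with Bochner's formula~\eqref{eq:bochner}, this yields
	\begin{align}
		\label{eq:derivatives}
		\begin{split}
			\frac{d}{ds} B_s(g) &= -\int \modulus{\nabla q}^2 \rho_s = -\int (Lq) \, \overline{q} \, \rho_s, \\
			\frac{d^2}{ds^2} B_s(g) &= \int \modulus{Lq}^2 \rho_s + \int \ip{\nabla^2 V_s \nabla q}{\nabla q} \rho_s.
		\end{split}
	\end{align}

	Now write $K(\theta(s)) := K_s$ and $K(0) := \id$, and denote derivatives with respect to $\theta$ by dots. We have
	\begin{align*}
		\frac{d}{d\theta} = (1+\kappa s)\frac{d}{ds}, \qquad \frac{d^2}{d\theta^2} = (1+\kappa s)^2 \Big( \frac{d^2}{ds^2} + \frac{\kappa}{1+\kappa s} \frac{d}{ds} \Big).
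	\end{align*}
	So~\eqref{eq:hessian} and~\eqref{eq:derivatives} give $\langle \ddot K g, g \rangle \ge (1+\kappa s)^2 \int \modulus{Lq}^2 \rho_s$. Polarizing the first line of~\eqref{eq:derivatives}, we conclude that
	\begin{align}
		\label{eq:positivity}
		\langle \ddot K g, g \rangle + 2 \operatorname{Re} \langle \dot K g, h \rangle + \ip{Kh}{h} \ge \int \modulus{(1+\kappa s) Lq - Q_s h}^2 \rho_s \ge 0
	\end{align}
	for all $g,h \in H$.

	\emph{Step 2: rigidity.} Fix $g \in H$. On the strip $0 \le 2\operatorname{Re} \zeta \le \theta(S)$ consider
	\begin{align*}
		U(\zeta) := \big\langle K(\zeta + \overline{\zeta}) \, e^{\zeta R_S} g, \; e^{\zeta R_S} g \big\rangle.
	\end{align*}
	This function is continuous, and it is bounded since $R_S$ is self-adjoint. In the interior, $\partial_\zeta \partial_{\overline\zeta} U$ is the left hand side of~\eqref{eq:positivity} for the vectors $e^{\zeta R_S}g$ and $R_S e^{\zeta R_S} g$. Thus $U$ is subharmonic.

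	On both boundary lines we have $U = \norm{g}_2^2$, because $K(0) = \id$ and $K(\theta(S)) = e^{-\theta(S)R_S}$. Therefore $U \le \norm{g}_2^2$ on the whole strip. For $\zeta = \theta(s)/2$ this says that $K_s \le e^{-\theta(s)R_S}$, which is~\eqref{eq:interpolation}. By~\eqref{eq:small-times} it follows that
	\begin{align*}
		\norm{f}_2^2 - s\norm{\nabla f}_2^2 \le \big\langle e^{-\theta(s)R_S} f, f \big\rangle
	\end{align*}
	for admissible $f \in H$. Comparing the derivatives at $s = 0$ gives~\eqref{eq:generator}.

	\emph{Step 3: general support.} Let $\mu^r$ be $\mu$ conditioned on the ball $\Omega_r = \{\modulus{x} \le r\}$. It is $\kappa$-log-concave, and $H$ embeds into $L^2(\mu^r)$ for large $r$. By the Cauchy--Schwarz inequality,
	\begin{align*}
		\frac{\modulus{(g \one_{\Omega_r}\mu) * \gamma_s}^2}{(\one_{\Omega_r}\mu) * \gamma_s} \le (\modulus{g}^2\mu) * \gamma_s.
	\end{align*}
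	So, by dominated convergence, the forms $B_s$ and the inner products of $\mu^r$ converge on $H$ to those of $\mu$ as $r \to \infty$. In a fixed basis of $H$, the matrices of $K_s$, of its powers and of its logarithm thus converge, too. Hence~\eqref{eq:interpolation} and~\eqref{eq:generator} pass to the limit.
\end{proof}

\begin{corollary} \label{cor:bilinear}
	Let $\mu$ be log-concave, let $f$ be admissible and let $u \in L^2(\mu)$. For all $S, \ell > 0$,
	\begin{align*}
		\modulus{\ip{f}{u}} \le \sqrt{S/\ell} \, \norm{\nabla f}_2 \norm{u}_2 + e^{\ell/2} \norm{f}_2 \, B_S(u)^{1/2}.
	\end{align*}
\end{corollary}

\begin{proof}
	Apply Theorem~\ref{thm:tauberian} with $\kappa = 0$ to the span of $f$ and $u$. Let $P$ be the spectral projection of $K_S$ for the interval $(0,e^{-\ell}]$. Since $K_S \le \id$, we have $\ell P \le -\log K_S$, and so $\ell \norm{Pf}_2^2 \le S \norm{\nabla f}_2^2$. Moreover, $\norm{u - Pu}_2^2 \le e^{\ell} B_S(u)$. Now use $\ip{f}{u} = \ip{Pf}{u} + \ip{f}{u - Pu}$.
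\end{proof}

The estimate at large times is elementary.

\begin{lemma} \label{lem:large-times}
	Assume that $\bbE X = 0$. If $u \in L^2(\mu)$ and $u \, e^{\modulus{x}^2/(2s)} \in L^1(\mu)$, then
	\begin{align}
		\label{eq:kernel}
		B_s(u) \le e^{\bbE\modulus{X}^2/(2s)} \iint u(x) \overline{u(x')} \, e^{x \cdot x'/s} \, d\mu(x) \, d\mu(x').
	\end{align}
	In particular, if $\modulus{X} \le D$ almost surely and $u \perp \calP_{k-1}$, then
	\begin{align}
		\label{eq:series}
		B_s(u) \le e^{D^2/(2s)} \sum_{i \ge k} \frac{(D^2/s)^i}{i!} \, \norm{u}_2^2.
	\end{align}
\end{lemma}

\begin{proof}
	Jensen's inequality gives
	\begin{align*}
		\rho_s(y) = \gamma_s(y) \, \bbE \, e^{(X \cdot y - \modulus{X}^2/2)/s} \ge \gamma_s(y) \, e^{-\bbE\modulus{X}^2/(2s)}.
	\end{align*}
	Insert this into $B_s(u) = \int \modulus{(u\mu) * \gamma_s}^2/\rho_s$ and use the identity
	\begin{align*}
		\int \frac{\gamma_s(y-x)\gamma_s(y-x')}{\gamma_s(y)} \, dy = e^{x \cdot x'/s}.
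	\end{align*}
	This proves~\eqref{eq:kernel}. For~\eqref{eq:series}, expand $e^{x \cdot x'/s}$ into its power series. The terms of order less than $k$ integrate to $0$, and $\modulus{x \cdot x'} \le D^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-result}]
	All assertions are invariant under translations, so we may centre the measures under consideration.

	(a) Polynomials are dense in $L^2(\mu)$, so the second inequality follows from the first. For the first one, it suffices to bound the sum over $j \le k$ for each fixed $k$. This partial sum depends continuously on finitely many moments of $\mu$ and $f\mu$. By conditioning on large balls, we may thus assume that $\bbE X = 0$ and $\modulus{X} \le D$ for some $D$.

	Let $H := \calP_k + \bbC f$. We decompose $H$ orthogonally into the spaces $H_j := \calP_j \ominus \calP_{j-1}$ for $0 \le j \le k$ and $H_{k+1} := H \ominus \calP_k$. Let $N$ be the operator that acts as multiplication by $j$ on $H_j$. By~\eqref{eq:series},
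	\begin{align}
		\label{eq:polynomial-decay}
		B_S(u) \le e^{3D^2/2} S^{-j} \norm{u}_2^2 \qquad \text{for } u \perp \calP_{j-1} \text{ and } S \ge 1.
	\end{align}
	Hence, by the Cauchy--Schwarz inequality, $K_S \le M S^{-N}$ with $M := (k+2)e^{3D^2/2}$. This constant may be huge, but it does not depend on $S$. The logarithm is operator monotone, so
	\begin{align*}
		R_S \ge \frac{\log S}{\theta(S)} N - \frac{\log M}{\theta(S)} \id.
	\end{align*}
	Since $\theta(S) = \kappa^{-1}\log(1+\kappa S)$, the right hand side tends to $\kappa N$ as $S \to \infty$. Now~\eqref{eq:generator} gives $\kappa \ip{Nf}{f} \le \norm{\nabla f}_2^2$, as required.

	(b) Let $\bbE X = 0$, so that $\modulus{X} \le D$. Set $k := m+1$ and $S := 8D^2/k$, and let $u \perp \calP_m$ be a unit vector. We have $\sum_{i \ge k} t^i/i! \le (et/k)^k$ for $0 \le t \le k$, and $e^{17/16}/8 < e^{-1}$. So~\eqref{eq:series} gives
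	\begin{align}
		\label{eq:bounded-decay}
		B_s(u) \le e^{k/16} \Big( \frac{eS}{8s} \Big)^k \le e^{-k} (S/s)^k \qquad \text{for } s \ge S.
	\end{align}
	Corollary~\ref{cor:bilinear} with $\ell = k/2$ now yields
	\begin{align*}
		\modulus{\ip{f}{u}} \le \frac{4D}{k} \norm{\nabla f}_2 + e^{-k/4} \norm{f}_2.
	\end{align*}
	We may assume that $f$ has mean $0$. Then $\norm{f}_2 \le \sqrt{e/2}\, D \norm{\nabla f}_2$ by~\eqref{eq:poincare-bounded}. As $e^{-k/4} \le 4/(ek)$, we obtain $\modulus{\ip{f}{u}} \le (6D/k) \norm{\nabla f}_2$. The supremum over $u$ of the left hand side is $\dist_2(f,\calP_m)$.

	(c) Let $\bbE X = 0$ and $f(0) = 0$, and let $a \in (0,1]$ be the universal constant from~\eqref{eq:tails}. We set
	\begin{align*}
		r := \frac{a}{\pi} \log\frac{m}{n}, \qquad D := \frac{r\sqrt{n}}{a}, \qquad S := D^2, \qquad \ell := \frac{r^2 D^2}{10} = \frac{n r^4}{10a^2}.
	\end{align*}
	If $m/n$ exceeds a suitable universal constant, then $r \ge 2$ and $n e^{\pi r/(2a)} \ge \ell$. Let $g \perp \calP_m$ be a unit vector. We have to show that $\modulus{\ip{f}{g}} \le C/r$.

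	Consider $\widehat{g}(\xi) := \int g(x) e^{i \xi \cdot x} d\mu(x)$, and note that $\modulus{\widehat g} \le 1$ on $\bbR^n$. For a unit vector $\omega \in \bbR^n$, the function $z \mapsto \widehat{g}(z\omega)$ is holomorphic on the strip $\modulus{\operatorname{Im} z} < a$ and bounded there by $2$, by~\eqref{eq:tails}. It has a zero of order greater than $m$ at the origin. The map $z \mapsto \tanh(\pi z/(4a))$ takes the strip conformally onto the unit disc, and $\tanh t \le \exp(-e^{-2t})$ for $t \ge 0$. So the Schwarz lemma gives, for real $\xi$ with $\modulus{\xi} \le r$,
	\begin{align*}
		\modulus{\widehat{g}(\xi)} \le 2 \exp\big(-m e^{-\pi r/(2a)}\big) = 2\exp\big(-n e^{\pi r/(2a)}\big) \le 2e^{-\ell}.
	\end{align*}
	Moreover, $\bbE\, e^{\modulus{G}^2/4} = 2^{n/2}$ and $\ell \ge n$, so
	\begin{align*}
		\bbP(\modulus{G} > rD) \le 2^{n/2} e^{-5\ell/2} \le e^{-2\ell}.
	\end{align*}
	We now damp $g$ by setting $u := g \, e^{-\modulus{x}^2/(2S)}$. Since $\bbE\modulus{X}^2 \le n \le S/4$, estimate~\eqref{eq:kernel} becomes
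	\begin{align*}
		B_S(u) &\le e^{1/8} \iint g(x)\overline{g(x')} \, e^{-\modulus{x-x'}^2/(2S)} \, d\mu(x) \, d\mu(x') \\
		&= e^{1/8} \, \bbE \modulus{\widehat{g}(G/D)}^2 \le 6e^{-2\ell}.
	\end{align*}

	To compensate for the damping, let $F := f \exp\big(\min\{\modulus{x}^2, S\}/(2S)\big)$. From $\modulus{f(x)} \le \modulus{x}$ we get $\norm{F}_2 \le \sqrt{en}$ and $\modulus{\nabla F} \le 2\sqrt{e}$. Corollary~\ref{cor:bilinear} and $e^{-\ell} \le 1/\ell$ show that
	\begin{align*}
		\modulus{\ip{F}{u}} \le \frac{2\sqrt{10e}}{r} + \sqrt{6en} \, e^{-\ell/2} \le \frac{C}{r}.
	\end{align*}
	Finally, $F\overline{u}$ equals $f\overline{g}$ where $\modulus{x} \le D$, and elsewhere it is $f\overline{g}$ times a number in $[0,1]$. By the tail estimate in~\eqref{eq:tails}, and since $aD \ge r \ge 1$,
	\begin{align*}
		\modulus{\ip{f}{g} - \ip{F}{u}}^2 \le \bbE\big[\modulus{X}^2 \one_{\modulus{X} > D}\big] \le 5D^2 e^{-aD} \le \frac{C}{r^2}.
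	\end{align*}
	This completes the proof.
\end{proof}

\begin{remarks_no_number}
	\begin{enumerate}[(a)]
		\item The formulas~\eqref{eq:derivatives}, and the resulting log-convexity of $s \mapsto B_s(g)$ for a single function $g$, are from \cite{KlartagPutterman2023}. Klartag and Lehec \cite{KlartagLehec2022} used this flow to control the spectral measure of linear functions. The maximum principle in Step~2 is a standard device in complex interpolation; see \cite{CoifmanSemmes1993}. What we add is the comparison, at large times, of this flow with the grading of $L^2(\mu)$ by polynomial degree.

		\item The analogy with \cite{Glueck2021} is closest in part~(a). There, too, one starts from a bound $M$ that holds on longer and longer rescaled time intervals, and the conclusion about the limiting generator does not depend on $M$.

		\item Part~(a) contains the Brascamp--Lieb bound for the spectral gap. For even $V$ and even $f$ it gives the improvement by a factor $2$ from \cite{CFM2004}. By the min-max principle, it also gives E.~Milman's comparison of all eigenvalues with the Gaussian ones \cite{Milman2018}. In contrast to that comparison, it specifies the subspaces on which the bounds hold.
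	\end{enumerate}
\end{remarks_no_number}

\section{On approximation in $L^1$} \label{section:l1}

For a Borel set $A \subseteq \bbR^n$, let $\Gamma(A)$ be the infimum of $\liminf_i \norm{\nabla \varphi_i}_1$ over all sequences of Lipschitz functions $\varphi_i$ that converge to $\one_A$ in $L^1(\mu)$. This is the \emph{surface area} of $A$. It is at most the outer Minkowski content of $A$ with respect to $\mu$.

For the Gaussian measure, Klivans, O'Donnell and Servedio \cite{KOS2008} showed that degree $O(\Gamma(A)^2/\varepsilon^4)$ suffices to approximate $\one_A$ within $\varepsilon$ in $L^1$. Pesenti, Slot and Wiedmer \cite{PSW2026} recently improved this to $\Gamma(A)^2/\varepsilon^2$ times a logarithmic factor. The following theorem removes this factor and does not need the measure to be Gaussian.

\begin{theorem} \label{thm:l1}
	Let $\mu$ be a log-concave probability measure on $\bbR^n$. Set $\delta_m := (\kappa(m+1))^{-1/2}$ if $\mu$ is $\kappa$-log-concave with $\kappa > 0$, or $\delta_m := D/(m+1)$ if its support has diameter at most $D$. Then, with a universal constant $C$,
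	\begin{align*}
		\dist_1(\one_A, \calP_m) \le C \delta_m \Gamma(A) \qquad \text{and} \qquad \dist_1(f,\calP_m) \le C \delta_m \norm{\nabla f}_1
	\end{align*}
	for all $m \ge 0$, all Borel sets $A$ and all Lipschitz functions $f$.
\end{theorem}

The idea is to write $\one_A$ as a sum of products of two functions that are both concentrated near the boundary of $A$, and to approximate the factors in $L^2$.

\begin{proof}
	\emph{Step 1: reductions.} For real $f$ we have $f = \int_\bbR (\one_{f > t} - \one_{0 > t}) \, dt$ in $L^1(\mu)$. By the co-area inequality $\int_\bbR \Gamma(\{f > t\}) \, dt \le \norm{\nabla f}_1$, the second estimate follows from the first.

	We may assume that $\mu$ has compact support. Indeed, conditioning on $\Omega_r$ increases $\Gamma(A)$ at most by the factor $1/\mu(\Omega_r)$. The best approximants for the conditioned measures stay bounded in the finite dimensional space $\calP_m$ as $r \to \infty$, and Fatou's lemma applies to a convergent subsequence.

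	Degrees below $10$ are covered by~\eqref{eq:cheeger} and~\eqref{eq:poincare-bounded}. So it suffices to prove
	\begin{align}
		\label{eq:l1-goal}
		\dist_1(\one_A,\calP_{2m}) \le C \lambda^{-1/2} \Gamma(A) \qquad \text{for } k := m+1 \ge 6,
	\end{align}
	where $\lambda := \kappa k$ in the first case and $\lambda := k^2/(8D^2)$ in the second.

	\emph{Step 2: decay at all times.} Let $g \perp \calP_m$ be a real unit vector. We claim that
	\begin{align}
		\label{eq:decay}
		B_s(g) \le \Big( \frac{6}{\lambda s} \Big)^6 \qquad \text{for all } s > 0.
	\end{align}
	We use~\eqref{eq:interpolation} for $H = \bbC g$. In the first case, insert~\eqref{eq:polynomial-decay} and let $S \to \infty$. This gives $B_s(g) \le (1+\kappa s)^{-k} \le (1+\lambda s/6)^{-6}$. In the second case, let $S = k/\lambda$. Then~\eqref{eq:bounded-decay} gives $B_s(g) \le e^{-\lambda s}$ for $s \le S$, and $B_s(g) \le e^{-\lambda S}(S/s)^6$ for $s \ge S$. Both imply~\eqref{eq:decay}, since $e^{-t} \le (6/t)^6$.

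	\emph{Step 3: a Jackson inequality of higher order.} Let $\varphi$ be real and smooth, and bounded together with its first two derivatives. For $t \ge 1/\lambda$ we show that
	\begin{align}
		\label{eq:higher-order}
		\dist_2(\varphi,\calP_m) \le C (\lambda t)^{-3/4} [\varphi]_t, \quad \text{where } [\varphi]_t := \norm{\varphi}_2 + \sqrt{t}\norm{\nabla\varphi}_2 + t\norm{\nabla^2\varphi}_2.
	\end{align}
	Let $g$ be as in Step~2, let $s > 0$ and set $b := Q_s \nabla\varphi$. Conditioning on $Y_s$ and using~\eqref{eq:hessian}, we get
	\begin{align*}
		\ip{\varphi}{g} = \int \Big( Q_s\varphi \, Q_s g + s \, b \cdot \nabla Q_s g + \Cov_y\big(\varphi - b(y) \cdot x, \, g\big) \Big) \rho_s \, dy.
	\end{align*}
	Two applications of~\eqref{eq:poincare} show that $\Var_y(\varphi - b(y) \cdot x) \le s^2 \, Q_s(\modulus{\nabla^2\varphi}^2)(y)$. By~\eqref{eq:derivatives}, the function $s \mapsto B_s(g)$ is decreasing and convex, so $\int \modulus{\nabla Q_s g}^2 \rho_s \le (2/s) B_{s/2}(g)$. Hence
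	\begin{align*}
		\modulus{\ip{\varphi}{g}} \le \big( \norm{\varphi}_2 + \sqrt{2s} \norm{\nabla\varphi}_2 \big) B_{s/2}(g)^{1/2} + s \norm{\nabla^2\varphi}_2.
	\end{align*}
	Choose $s := (\lambda t)^{-3/4} t \le t$. Then $\lambda s = (\lambda t)^{1/4}$, and~\eqref{eq:higher-order} follows from~\eqref{eq:decay}.

	\emph{Step 4: smoothing of $A$.} Let $u_t := \gamma_t * Q_t \one_A$, which takes values in $[0,1]$. If $X'$ is a conditionally independent copy of $X$ given $Y_t$, then
	\begin{align}
		\label{eq:boundary}
		\norm{u_t - \one_A}_1 = \bbE \modulus{\one_A(X) - \one_A(X')} \le \sqrt{2\pi t} \; \Gamma(A).
	\end{align}
	For the inequality, apply~\eqref{eq:cheeger} to the measures $\mu_{t,y}$ and to Lipschitz approximations of $\one_A$, and average over $y$. Bessel's inequality for the Hermite expansion of $Q_t\one_A(x + \sqrt{t}\,G)$ gives the pointwise bound
	\begin{align}
		\label{eq:bessel}
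		t \modulus{\nabla u_t}^2 + \tfrac12 t^2 \modulus{\nabla^2 u_t}^2 \le u_t(1-u_t) \le \modulus{u_t - \one_A}.
	\end{align}
	Moreover, $\norm{u_t - \mu(A)}_2^2 \le B_t(\one_A - \mu(A)) \to 0$ as $t \to \infty$, by~\eqref{eq:polynomial-decay}.

	\emph{Step 5: factorization.} Let $\Phi(u) := 3u^2 - 2u^3$. Then $\Phi(u_t) - \Phi(u_{2t}) = v_t w_t$, where
	\begin{align*}
		v_t := u_t - u_{2t}, \qquad w_t := 3u_t(1-u_t) + 3u_{2t}(1-u_{2t}) + v_t^2.
	\end{align*}
	By~\eqref{eq:bessel} and the product rule, both $\varphi = v_t$ and $\varphi = w_t$ satisfy
	\begin{align*}
		\modulus{\varphi}^2 + t\modulus{\nabla\varphi}^2 + t^2\modulus{\nabla^2\varphi}^2 \le C \big( \modulus{u_t - \one_A} + \modulus{u_{2t} - \one_A} \big).
	\end{align*}
	So $[\varphi]_t^2 \le C\sqrt{t}\,\Gamma(A)$ by~\eqref{eq:boundary}. Let $P$ be the orthogonal projection onto $\calP_m$. For $t \ge 1/\lambda$ we conclude from~\eqref{eq:higher-order} that
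	\begin{align*}
		\norm{v_t w_t - (Pv_t)(Pw_t)}_1 &\le \norm{v_t - Pv_t}_2 \norm{w_t}_2 + \norm{v_t}_2 \norm{w_t - Pw_t}_2 \\
		&\le C (\lambda t)^{-3/4} \sqrt{t} \; \Gamma(A).
	\end{align*}
	With $t_i := 2^i/\lambda$ we have, in $L^1(\mu)$,
	\begin{align*}
		\one_A = \big( \Phi(\one_A) - \Phi(u_{t_0}) \big) + \sum_{i=0}^\infty v_{t_i} w_{t_i} + \Phi(\mu(A)).
	\end{align*}
	The first term has norm at most $C\lambda^{-1/2}\Gamma(A)$ by~\eqref{eq:boundary}. The $i$-th summand has distance at most $C \, 2^{-i/4} \lambda^{-1/2} \Gamma(A)$ from $\calP_{2m}$, and the last term is constant. This proves~\eqref{eq:l1-goal}.
\end{proof}

\begin{remark_no_number}
	By the polynomial regression algorithm of \cite{KKMS2008}, Theorem~\ref{thm:l1} has the following consequence. Under any $1$-log-concave distribution on $\bbR^n$, the sets of surface area at most $\Gamma$ can be learned agnostically, up to error $\varepsilon$, in time polynomial in $1/\varepsilon$ and $(n+1)^{1+\Gamma^2/\varepsilon^2}$.
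\end{remark_no_number}

Our last example concerns Theorem~\ref{thm:main-result}(c). It shows that the logarithmic rate is optimal and that the degree has to grow with the dimension.

\begin{example} \label{ex:exponential}
	(a) The measure $dx/(2\cosh(\pi x/2))$ on $\bbR$ is log-concave and has variance $1$. Its orthonormal polynomials are of Meixner--Pollaczek type (compare \cite{BizeulKlartagA}). Their generating function shows that the $j$-th coefficient of $e^{irx}$ has modulus $(\tanh r)^j/\cosh r$ for $r > 0$. Hence the $1$-Lipschitz function $e^{irx}/r$ has distance $(\tanh r)^{m+1}/r$ from $\calP_m$. For $r = \log m$, this is of order $1/\log m$. Taking products gives the same lower bound in every dimension.

	(b) Let $X$ have independent standard exponential coordinates, so that its covariance matrix is the identity. Consider the $1$-Lipschitz function
	\begin{align*}
		f(x) := \max_{i \le n} \, (x_i - \log n)_+.
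	\end{align*}
	Up to an additive constant, $\bbE[f(X) \mid X_i]$ equals $\psi(X_i)$ for a function $\psi$ that vanishes on $[0,\log n]$. The other coordinates are all below $\log n$ with probability at least $1/e$, so $\psi(t) \ge (t - \log n)_+/e$. Thus $n\norm{\psi}_2^2 \ge 2/e^2$.

	Conditioning on one coordinate preserves $\calP_m$, and centred functions of different coordinates are orthogonal. Hence $\dist_2(f,\calP_m)^2 \ge n \dist_2(\psi,\calP_m)^2$, where the latter distance is taken in one variable. Now fix $m$ and let $n \to \infty$. The support of $\psi$ has measure at most $1/n$, so the projection of $\psi/\norm{\psi}_2$ onto the finite dimensional space $\calP_m$ tends to $0$. Therefore
	\begin{align*}
		\liminf_{n \to \infty} \dist_2(f,\calP_m) \ge \sqrt{2}/e \qquad \text{for every } m.
	\end{align*}
\end{example}

\appendix

\section{A brief reminder of log-concave measures} \label{appendix:log-concave}

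General references for the following facts are \cite{BGL2014} and \cite{BGVV2014}.

\subsection{Poincar\'e inequalities}

Let $\nu$ be a $\kappa$-log-concave probability measure with $\kappa > 0$, and let $\varphi$ be locally Lipschitz. Then
\begin{align}
	\label{eq:poincare}
	\Var_\nu(\varphi) \le \frac{1}{\kappa} \int \modulus{\nabla\varphi}^2 d\nu
\end{align}
by \cite{BrascampLieb1976}. For real $\varphi$, the isoperimetric inequality of Bakry and Ledoux \cite{BakryLedoux1996} gives
\begin{align}
	\label{eq:cheeger}
	\inf_{c \in \bbR} \int \modulus{\varphi - c} d\nu \le \sqrt{\frac{\pi}{2\kappa}} \int \modulus{\nabla\varphi} d\nu.
\end{align}
Now let $\mu$ be log-concave and supported in $\{\modulus{x} \le D\}$. The weight $e^{-\modulus{x}^2/D^2}$ lies between $1/e$ and $1$ on the support, and after normalization it turns $\mu$ into a $(2/D^2)$-log-concave measure. Hence
\begin{align}
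	\label{eq:poincare-bounded}
	\Var_\mu(\varphi) \le \frac{eD^2}{2} \norm{\nabla\varphi}_2^2, \qquad \inf_c \norm{\varphi - c}_1 \le CD \norm{\nabla\varphi}_1.
\end{align}

\subsection{Bochner's formula}

For smooth $W$ and $L = -\Delta + \nabla W \cdot \nabla$ we have $\nabla L q = L \nabla q + \nabla^2 W \nabla q$. So integration by parts gives
\begin{align}
	\label{eq:bochner}
	\int \modulus{Lq}^2 e^{-W} = \int \Big( \modulus{\nabla^2 q}^2 + \ip{\nabla^2 W \nabla q}{\nabla q} \Big) e^{-W},
\end{align}
provided that there are no boundary terms at infinity.

\subsection{Tails}

Every log-concave probability measure $\mu$ has a finite exponential moment. In particular, the polynomials are dense in $L^2(\mu)$.

Moreover, there is a universal constant $a \in (0,1]$ with the following property. If $X$ is a centred log-concave random vector in $\bbR^n$ whose covariance matrix is at most the identity, then
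\begin{align}
	\label{eq:tails}
	\bbE \, e^{2a\modulus{X \cdot \omega}} \le 4 \quad \text{for } \modulus{\omega} = 1, \qquad \bbP(\modulus{X} \ge t) \le e^{-at} \quad \text{for } t \ge \sqrt{n}/a.
\end{align}
The first estimate follows from Borell's lemma, and the second is the theorem of Paouris \cite{Paouris2006}. Both are usually stated for isotropic vectors. They extend to $X$ because $X$ is the image of an isotropic log-concave vector under a linear contraction.

\end{document}
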